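# Quantization of monomial curves and the Felder–Hoppe conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Felder and Hoppe conjectured that the Gram matrices of the complex density $\exp(-a|z|^2+\mathrm i(z^d+\bar z^d)/d)$ are invertible, and proved this for $d\le3$. We prove it for all $d$ and all $a>0$. More generally, we construct explicit quantum minimal surfaces for all curves $w_1^p=w_2^q$. For monomial curves in any dimension, we prove that the quantization recurrence has exactly one positive solution, and that this solution has the correct classical limit.

## 1. Introduction and results

### 1.1. Previous work

Commuting operators $W_1,\dots,W_m$ satisfying $\sum_j[W_j^\dagger,W_j]=\epsilon>0$ define a quantum minimal surface [CT, AHK]. Arnlind, Hoppe and Kontsevich [AHK] asked whether modules supported on algebraic curves carry inner products solving this equation; see also [BK]. For the curve $w_2=w_1^{d-1}$, a weighted shift ansatz leads, after scaling, to

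$$aV_n+\frac1a\sum_{j=0}^{d-2}\prod_{k=0}^{d-2}V_{n+j-k}=n+1\quad(n\ge0),\qquad V_n=0\quad(n<0).\tag{1}$$

One needs $V_n>0$ for all $n\geq 0$. The best earlier results known to me are the following.

- For $d=3$, a positive solution exists [AHK]. Clarkson, Dzhamay, Hone and Mitchell [CDHM] proved that it is unique and expressed it through Bessel functions. Hoppe [H] gave a short positivity argument, and treated $d=4$ by formal series.
- Felder and Hoppe [FH] derived (1), for every $d$, from orthogonal polynomials associated with the moments
$$\mu_{jk}(a)=\int_{\mathbb C}z^j\bar z^k\exp\Big(-a|z|^2+\frac{\mathrm i}d(z^d+\bar z^d)\Big)\,dx\,dy .$$
Their indefinite hermitian product is $(z^j,z^k)=\sigma_k\mu_{jk}$, where $\sigma_{\ell+dr}=(-1)^{\ell+r}$ for $0\le\ell<d$. They conjectured that all its Gram matrices are invertible, and proved this for $d\le3$. For $d\ge4$ their construction is conditional on the conjecture.
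- The extension to the curves $w_1^p=w_2^q$ is proposed in [AHK] and left open in [FH, §6].

### 1.2. The conjecture

**Theorem 1.** *For all $d\ge2$, $a>0$ and $N\ge1$,*
$$\Delta_N(a):=\det(\mu_{jk}(a))_{0\le j,k<N}>0 .$$
*Hence all Gram matrices are invertible and the monic orthogonal polynomials exist. With $\Delta_0=1$, the sequence $V_n=\Delta_{n+2}\Delta_n/\Delta_{n+1}^2$ is the only positive solution of (1).*

The conjecture is worded in [FH] with $a\ge0$. At $a=0$ the integrals do not converge absolutely, and the limiting Gram matrices of size at least $d$ are singular (Section 4). So the range $a>0$ is optimal.

### 1.3. General curves

Let $\Lambda$ be an abelian group generated by $e_1,\dots,e_m$. Let $\deg:\Lambda\to\mathbb Z$ be a surjective homomorphism whose kernel has finite order $g$, and assume $r_j:=\deg e_j\ge1$. A *staircase* is a set $S\subset\Lambda$ such that $0\in S$, $\deg\ge0$ on $S$, and $S+e_j\subset S$ for all $j$.

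Fix $\alpha_1,\dots,\alpha_m>0$. Given $H:S\to(0,\infty)$, take an orthogonal basis $(z^n)_{n\in S}$ with $\|z^n\|^2=H_n$, and put $W_jz^n=\sqrt{\alpha_j}\,z^{n+e_j}$. These operators commute. On the span of the basis, $\sum_j[W_j^\dagger,W_j]=\epsilon$ reads

$$\sum_{j=1}^m\alpha_j\Big(\frac{H_{n+e_j}}{H_n}-\frac{H_n}{H_{n-e_j}}\Big)=\epsilon\qquad(n\in S),\tag{2}$$

where $1/H_n=0$ for $n\notin S$. There are two main examples.

- For $\Lambda=\mathbb Z$ and $e_j=r_j$ we obtain the monomial curve $z\mapsto(\sqrt{\alpha_j}z^{r_j})_j$. The semigroup generated by the $r_j$ gives its coordinate ring, and $S=\mathbb Z_{\ge0}$ gives its normalization.
- For any $p,q\ge1$, let $\Lambda_{p,q}=\mathbb Z^2/\mathbb Z(p,-q)$ with its standard generators. Here $g=\gcd(p,q)$, $r_1=q/g$ and $r_2=p/g$. If $\alpha_1=\alpha_2=1$, then $W_1^p=W_2^q$.

The second example can be solved explicitly. Put $d=p+q$ and $\delta=e_1+e_2$, and let $\partial S=\{n\in S:n-\delta\notin S\}$. For $n\in\partial S$ define

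$$(\chi(n),Tn)=\begin{cases}(+,\;n+e_1)&\text{if }n-e_2\notin S,\\(-,\;n-e_2)&\text{if }n-e_2\in S.\end{cases}$$

In both cases $Tn\in\partial S$ and $Tn\equiv n+e_1 \pmod{\delta}$. The set $\partial S$ contains exactly one point of each coset of $\mathbb Z\delta$, and $\Lambda_{p,q}/\mathbb Z\delta$ is cyclic of order $d$ with generator $e_1$. Thus $T$ is a $d$-cycle.

Write $\Gamma_+(x)=\Gamma(x)$ and $\Gamma_-(x)=\Gamma(1-x)$. For $n\in\partial S$ and $a>0$ set

$$M_n(s)=d^{((p-q)s+2g\deg n)/d}\prod_{k=0}^{d-1}\Gamma_{\chi(T^kn)}\Big(\frac{s+k}d\Big),\qquad h_n(a)=\frac1{2\pi\mathrm i}\int_{\operatorname{Re}s=1/2}M_n(s)a^{-s}ds.\tag{3}$$

Up to scaling, these are Meijer $G$-functions of $a^d$. Finally, put

$$\theta=a\,\partial_a,\qquad \tau_0[f]=1,\qquad\tau_N[f]=\det\big((-1)^k\theta^{j+k}f\big)_{0\le j,k<N}.$$

**Theorem 2.** *Let $p,q\ge1$ and let $S\subset\Lambda_{p,q}$ be any staircase. Then $\tau_N[h_n](a)>0$ for all $n\in\partial S$, $N\ge0$ and $a>0$. Extend $h$ to $S$ by*
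$$h_{n+k\delta}=\tau_{k+1}[h_n]/\tau_k[h_n]\qquad(n\in\partial S,\ k\ge0).\tag{4}$$
*Then a positive solution of (2) is*
$$H_n=\kappa^{g\deg n}h_n(a),\qquad\kappa=\Big(\frac{\epsilon^2}{\alpha_1\alpha_2}\Big)^{1/d},\qquad a=\frac{\alpha_1\kappa^q}{\epsilon}.$$

Now let $\Lambda$ and $m$ be general. Put $R=\max r_j$, $\beta=1/(20R)$ and $\nu(k)=\#\{n\in S:\deg n\le k\}$. The classical profile $\xi(x)$ is the positive root of
$$g\sum_jr_j\alpha_j\,\xi^{r_j}=x .$$

**Theorem 3.**

(a) *For every staircase and every $\epsilon>0$, equation (2) has a positive solution. It is unique up to a constant factor, with no growth condition imposed.*

(b) *There are constants $C,L_0$, independent of $\epsilon$, such that*
$$\Big|\log\frac{H_{n'}}{H_n}-\log\xi(\epsilon\nu(L))\Big|\le\frac C{L^2}$$
*whenever $\deg n=L$, $\deg n'=L+1$, and*
$$L\ge L_0,\qquad L^{-1-\beta}\le\epsilon\le L^\beta.\tag{5}$$

Part (b) covers both $L\to\infty$ at fixed $\epsilon$ and the classical limit $\epsilon\to0$ at fixed $\epsilon L$. Together with Theorem 1, it gives the free energy of the matrix model of [FH, §6] with monomial potential, at every real coupling.

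**Corollary 4.** *Let $G$ be an $N\times N$ matrix of independent circular complex Gaussians of variance $1/N$. For $d\ge3$ and $t\in\mathbb R$, the number $Z_N(t)=\mathbb E\exp\big(\frac{2\mathrm iNt}d\operatorname{Re}\operatorname{tr}G^d\big)$ is strictly positive, and*
$$\lim_{N\to\infty}\frac{\log Z_N(t)}{N^2}=\int_0^1(1-x)\log\frac{\xi(x)}x\,dx,\qquad\text{where }\ \xi+(d-1)t^2\xi^{d-1}=x.$$

**Methods and scope.** Section 2 uses the total positivity method of Schoenberg and Karlin [S, Ka]. Building determinantal solutions from a seed by the Toda equation is standard in Painlevé theory [KNY], and hypergeometric solutions of the related Bogoyavlensky lattices appear in [A]. Section 5 uses a Kempf–Ness functional, as in [Ki], and a weighted energy estimate of Saint-Venant type. Uniqueness is asserted within the graded ansatz (2), as in [CDHM]. Non-monomial potentials are not treated.

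## 2. A positivity lemma

If $Q_j$ is monic of degree $j$, then row and column operations give

$$\det\big((-1)^kQ_j(\theta)Q_k(\theta)f\big)_{0\le j,k<N}=\tau_N[f].\tag{6}$$

In particular, $\tau_N[a^cf]=a^{cN}\tau_N[f]$. In the variable $x=\log a$ we have $\theta=\partial_x$.

**Lemma 5.** *Let $d\ge2$, and let $\varphi_r(x)=\exp(b_rx-\mathrm e^{c_rx})$ with real $b_r,c_r$ and $b_rc_r>0$, for $r=1,\dots,d$. Then $f=\varphi_1*\dots*\varphi_d$ satisfies*
$$\det\big((-1)^kf^{(j+k)}(x)\big)_{0\le j,k<N}>0\qquad(x\in\mathbb R,\ N\geq1).$$

*Proof.* The $\varphi_r$ are Schwartz functions, and $f^{(j+k)}=\varphi_1^{(j)}*\varphi_2*\dots*\varphi_d^{(k)}$. Let $\Omega=\{u\in\mathbb R^N:u_0<\dots<u_{N-1}\}$. Andréief's identity states that
$$\det\Big(\int F_jG_k\Big)=\int_\Omega\det(F_j(u_l))\det(G_k(u_l))\,du.$$
Applying it $d-1$ times writes our determinant as an integral over $(u^1,\dots,u^{d-1})\in\Omega^{d-1}$ of

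$$\det\big(\varphi_1^{(j)}(x-u^1_l)\big)\cdot\prod_{r=2}^{d-1}\det\big(\varphi_r(u^{r-1}_k-u^r_l)\big)\cdot\det\big((-1)^k\varphi_d^{(k)}(u_l^{d-1})\big).$$

We show that every factor is positive.

For $\varphi(x)=\exp(bx-\mathrm e^{cx})$, let $\zeta(x)=-c\,\mathrm e^{cx}$. This function is strictly decreasing. Since $\varphi'=(b+\zeta)\varphi$ and $\zeta'=c\zeta$, the quotient $\varphi^{(j)}/\varphi$ is a monic polynomial of degree $j$ in $\zeta$. The first factor is therefore a positive multiple of the Vandermonde determinant of the increasing sequence $\zeta_1(x-u_l^1)$. The last factor is a positive multiple of the Vandermonde determinant of the increasing sequence $-\zeta_d(u_l^{d-1})$.

A middle factor $\det(\varphi(u_k-v_l))$ is a positive multiple of $\det(\mathrm e^{X_kY_l})$, where $X_k=\mathrm e^{cu_k}$ and $Y_l=-\mathrm e^{-cv_l}$. These two sequences are strictly monotone in the same direction. Reversing both if necessary, we may assume they increase. The determinant never vanishes for increasing sequences, because by Rolle's theorem a nontrivial combination of $N$ distinct real exponentials has at most $N-1$ real zeros. Deforming to $Y_l=l$, where it is a Vandermonde determinant, shows that it is positive. ∎

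## 3. Proof of Theorem 2

**Step 1: positivity.** For $s=\frac12+\mathrm it$ and $0\le k<d$,
$$\Gamma_\pm\Big(\frac{s+k}d\Big)=d\int_{\mathbb R}\mathrm e^{\mathrm itx}\exp(bx-\mathrm e^{cx})\,dx,$$
where $(b,c)=(k+\frac12,d)$ for the sign $+$, and $(b,c)=(k+\frac12-d,-d)$ for the sign $-$. By Fourier inversion, for $n\in\partial S$ the function $\mathrm e^{x/2}h_n(\mathrm e^x)$ is a positive multiple of a translate of a function as in Lemma 5. Hence $\tau_N[h_n]>0$, and (4) defines smooth positive functions $h_n$ for all $n\in S$.

**Step 2: boundary relations.** We claim that for $n\in\partial S$,

$$a\,h_{n+e_1}=-\theta h_n\ \text{ if }\chi(n)=+,\qquad h_n=\theta(a\,h_{n-e_2})\ \text{ if }\chi(n)=-.\tag{7}$$

Since $T^dn=n$, $g\deg e_1=q$ and $g\deg e_2=p$, formula (3) gives, for $\chi(n)=\pm$,

$$\frac{M_{Tn}(s+1)}{M_n(s)}=d^{\pm1}\frac{\Gamma_\pm(s/d+1)}{\Gamma_\pm(s/d)}=\begin{cases}s,&\chi(n)=+,\\-1/s,&\chi(n)=-.\end{cases}$$

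The functions $M_n$ decay exponentially as $|\operatorname{Im}s|\to\infty$ in vertical strips, and their poles are integers. A pole at $0$ can come only from the factor $k=0$ with sign $+$. A pole at $1$ can come only from the factor $k=d-1$ with sign $-$.

If $\chi(n)=+$, then $M_{Tn}$ is regular at $1$, so
$$-\theta h_n=\frac a{2\pi\mathrm i}\int_{\operatorname{Re}s=3/2}M_{Tn}(s)a^{-s}ds=a\,h_{Tn}.$$
If $\chi(n)=-$, then $M_n$ is regular at $0$, so
$$\theta(a\,h_{Tn})=\frac1{2\pi\mathrm i}\int_{\operatorname{Re}s=-1/2}(-s)M_{Tn}(s+1)a^{-s}ds=h_n.$$
This proves (7).

**Step 3: the Toda equation.** For $n\in S$ put
$$A_n=\frac{a\,h_{n+e_1}}{h_n},\qquad B_n=\frac{h_{n+e_2}}{a\,h_n},\qquad y_n=\theta\log h_n,$$
and set $A_n=B_n=0$ for $n\notin S$. The Desnanot–Jacobi identity for Hankel Wronskians gives $\theta^2\log\tau_N=-\tau_{N+1}\tau_{N-1}/\tau_N^2$ for $N\ge1$. By (4), $\theta y_n=h_n/h_{n-\delta}-h_{n+\delta}/h_n$, where the first term is absent for $n\in\partial S$. Equivalently,

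$$\theta y_n=A_{n-\delta}B_{n-e_2}-A_nB_{n+e_1}=B_{n-\delta}A_{n-e_1}-B_nA_{n+e_2}.\tag{8}$$

**Step 4: propagation from the boundary.** We prove, by induction on $\deg n$, the two identities

$$(\mathrm X_n)\quad y_n=B_{n-e_2}-A_n,\qquad\qquad(\mathrm Y_n)\quad1+y_n=B_n-A_{n-e_1}\qquad(n\in S).$$

If $n-e_2\notin S$, then $n\in\partial S$ and $\chi(n)=+$, so (7) gives $(\mathrm X_n)$. If $n-e_1\notin S$, then $n+e_2\in\partial S$ and $\chi(n+e_2)=-$, so (7) gives $(\mathrm Y_n)$. It remains to deduce $(\mathrm Y_{n+e_1})$ and $(\mathrm X_{n+e_2})$, for $n\in S$, from the identities in degrees at most $\deg n$.

By $(\mathrm X_n)$ and $(\mathrm Y_{n-e_2})$ we have $\theta B_{n-e_2}=B_{n-e_2}(A_{n-\delta}-A_n)$. This holds trivially if $n-e_2\notin S$. Apply $\theta$ to $(\mathrm X_n)$ and use (8):
$$A_{n-\delta}B_{n-e_2}-A_nB_{n+e_1}=B_{n-e_2}(A_{n-\delta}-A_n)-A_n(1+y_{n+e_1}-y_n).$$
Since $A_n>0$, we get $1+y_{n+e_1}=B_{n+e_1}+y_n-B_{n-e_2}=B_{n+e_1}-A_n$. This is $(\mathrm Y_{n+e_1})$.

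Likewise, $(\mathrm Y_n)$ and $(\mathrm X_{n-e_1})$ give $\theta A_{n-e_1}=A_{n-e_1}(B_n-B_{n-\delta})$, trivially so if $n-e_1\notin S$. Apply $\theta$ to $(\mathrm Y_n)$:
$$B_{n-\delta}A_{n-e_1}-B_nA_{n+e_2}=B_n(y_{n+e_2}-y_n-1)-A_{n-e_1}(B_n-B_{n-\delta}).$$
Since $B_n>0$, we get $y_{n+e_2}=1+y_n+A_{n-e_1}-A_{n+e_2}=B_n-A_{n+e_2}$. This is $(\mathrm X_{n+e_2})$, and the induction is complete.

Subtracting $(\mathrm X_n)$ from $(\mathrm Y_n)$ yields

$$A_n-A_{n-e_1}+B_n-B_{n-e_2}=1.\tag{9}$$

For the stated $\kappa$ and $a$, we have $\alpha_1H_{n+e_1}/H_n=\epsilon A_n$ and $\alpha_2H_{n+e_2}/H_n=\epsilon B_n$. So (9) is (2). ∎

## 4. Proof of Theorem 1

Take $(p,q)=(d-1,1)$ and $S=\mathbb Z_{\ge0}$. Then $\Lambda_{p,q}=\mathbb Z$, $e_1=1$, $e_2=d-1$ and $\delta=d$. Also $\partial S=\{0,\dots,d-1\}$, and $\chi(\ell)=-$ only for $\ell=d-1$.

Put $w=(1-s)/d$. Gauss's multiplication formula gives
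$$M_0(s)=(2\pi)^{(d-1)/2}\,d^{\,1/2-2s/d}\;\frac{\Gamma(s)\Gamma(w)}{\Gamma(1-w)}.$$
On the other hand, angular integration gives $\mu_{00}(a)=\pi\int_0^\infty\mathrm e^{-at}J_0(2t^{d/2}/d)\,dt$, as in [FH]. By [DLMF, (10.22.43)],
$$\int_0^\infty x^{2w-1}J_0(x)\,dx=2^{2w-1}\frac{\Gamma(w)}{\Gamma(1-w)},$$
with absolute convergence for $0<\operatorname{Re}w<\frac14$. For $\frac12<\operatorname{Re}s<1$, Fubini's theorem therefore gives
$$\int_0^\infty a^{s-1}\mu_{00}(a)\,da=\pi\,d^{\,2w-1}\frac{\Gamma(s)\Gamma(w)}{\Gamma(1-w)}.$$
By Mellin inversion, $\mu_{00}=C_dh_0$, where $C_d=\pi(2\pi)^{(1-d)/2}d^{\,2/d-3/2}>0$. Since $\mu_{\ell+1,\ell+1}=-\partial_a\mu_{\ell\ell}$, relation (7) yields $\mu_{\ell\ell}=C_dh_\ell$ for $0\le\ell<d$.

By rotation invariance, $\mu_{jk}=0$ unless $j\equiv k\pmod d$. Integration by parts in $z$ and in $\bar z$ gives
$$\mu_{j+d,k}=\mathrm i(\theta+j+1)\mu_{jk},\qquad\mu_{j,k+d}=\mathrm i(\theta+k+1)\mu_{jk}.$$
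Hence
$$\mu_{\ell+dj,\ell+dk}=\mathrm i^{j+k}Q_j(\theta)Q_k(\theta)\mu_{\ell\ell},\qquad Q_j(\theta)=\prod_{r=0}^{j-1}(\theta+\ell+1+dr).\tag{10}$$

The moment matrix thus splits into blocks indexed by $\ell$. Since $\mathrm i^{r(r-1)}=(-1)^{r(r-1)/2}$, identity (6) shows that a block of size $r$ has determinant $\tau_r[\mu_{\ell\ell}]=C_d^{\,r}\tau_r[h_\ell]$. By (4) and Theorem 2,

$$\Delta_N(a)=C_d^{\,N}\prod_{n=0}^{N-1}h_n(a)>0.\tag{11}$$

So $V_n=h_{n+1}/h_n>0$. Summing (9) over $0,\dots,n$ gives (1). Conversely, taking differences shows that any positive solution of (1) gives a positive solution $H_n=V_0\cdots V_{n-1}$ of (2), with $(\alpha_1,\alpha_2,\epsilon)=(a,1/a,1)$. Uniqueness therefore follows from Theorem 3(a), whose proof below is independent of this section. ∎

**The endpoint $a=0$.** By (7), $\mu_{d-1,d-1}=(-\partial_a)^{d-1}\mu_{00}=a\mu_{00}+a^2\mu_{00}'$. This is the differential equation found in [FH], and it is regular at $0$. So all moments extend analytically to $a=0$, and $\mu_{d-1,d-1}(0)=0$. By (10), the whole row $d-1$ vanishes there. Hence $\Delta_N(0)=0$ for $N\ge d$.

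## 5. Proof of Theorem 3

In this section, constants depend only on $\Lambda$, $\deg$, $S$, the $e_j$ and the $\alpha_j$.

### 5.1. Flows and a priori bounds

There is an integer $K\ge R$ such that every element of $\Lambda$ of degree at least $K$ is a sum of $e_j$'s. Indeed, $\Lambda/\mathbb Ze_1$ is a finite group, so each coset has a representative that is such a sum. Take $K$ larger than the degrees of these representatives, and add multiples of $e_1$ to them.

Form a directed graph on $S$ with an edge $\gamma=(n,j)$ from $\gamma^-=n$ to $\gamma^+=n+e_j$, for each $n\in S$ and each $j$. It has exactly $g$ vertices in each degree $k\ge K$. If $\deg n'\ge\deg n+K$, there is a directed path from $n$ to $n'$ of length at most $\deg n'-\deg n$. In particular, the graph is connected.

Write
$$\alpha_\gamma=\alpha_j,\qquad A_\gamma=\alpha_\gamma \frac{H_{\gamma^+}}{H_{\gamma^-}},\qquad\nabla_\gamma u=u_{\gamma^+}-u_{\gamma^-},\qquad\operatorname{div}A(n)=\sum_{\gamma^-=n}A_\gamma-\sum_{\gamma^+=n}A_\gamma.$$
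Equation (2) says that $\operatorname{div}A=\epsilon$. Let $\mathcal C_k=\{\gamma:\deg\gamma^-\le k<\deg\gamma^+\}$, a set of at most $gmR$ edges. Summing (2) over the vertices of degree at most $k$ gives

$$F_k(H):=\sum_{\gamma\in\mathcal C_k}A_\gamma=\epsilon\nu(k).\tag{12}$$

**Lemma 6.** *Let $\deg\gamma^-=k$, and let $H>0$ satisfy (2) in all degrees up to $k+3K$. Then $|\log A_\gamma|\le C\log P$, where $P=2+\epsilon^{-1}+\epsilon(k+1)$.*

*Proof.* By (12), every edge starting in degree at most $k+3K$ carries flow at most $CP$. This gives the upper bound. It also shows that $\log H$ increases by at most $C\log P$ along each such edge.

By (2), each vertex of degree at most $k+3K$ has an outgoing edge with flow at least $\epsilon/m$. Along that edge, $\log H$ decreases by at most $C\log P$. Follow such edges from $\gamma^-$ until first reaching a vertex $n'$ with $\deg n'\ge\deg\gamma^++K$. Then $\deg n'\le k+3K$, and there is also a directed path from $\gamma^+$ to $n'$. Both paths have length at most $3K$, so
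$$\log H_{\gamma^-}-C\log P\le\log H_{n'}\le\log H_{\gamma^+}+C\log P.$$
This gives the lower bound. ∎

### 5.2. Existence

Let $S_L=\{n\in S:\deg n\le L\}$. On real functions $u$ vanishing outside $S_L$, consider
$$\mathcal F(u)=\sum_{\gamma^-\in S_L}\alpha_\gamma\mathrm e^{\nabla_\gamma u}+\epsilon\sum_{n\in S_L}u_n .$$
Iterating the identity $u_n=\frac1m\sum_{\gamma^-=n}(u_{\gamma^+}-\nabla_\gamma u)$ gives $\sum_nu_n=-\sum_{\gamma^-\in S_L}b_\gamma\nabla_\gamma u$, with constants $b_\gamma>0$. Thus
$$\mathcal F(u)=\sum_{\gamma^-\in S_L}\big(\alpha_\gamma\mathrm e^{\nabla_\gamma u}-\epsilon b_\gamma\nabla_\gamma u\big).$$
Each summand is bounded below and tends to infinity with $|\nabla_\gamma u|$. These gradients determine $u$, so $\mathcal F$ attains a minimum. At a minimum, $H=\mathrm e^u$ satisfies (2) on $S_L$.

Rescale so that $H_0=1$. By Lemma 6 and connectedness, each $\log H_n$ stays bounded as $L\to\infty$. A diagonal subsequence converges to a positive solution of (2).

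### 5.3. A stability estimate

Let $H$ be any positive solution of (2). Let $\tilde H:S\to(0,\infty)$ be another function, with flow $\tilde A$. Put $u=\log(H/\tilde H)$ and $D=A-\tilde A$.

Then $\nabla_\gamma u=\log(A_\gamma/\tilde A_\gamma)$ and $D_\gamma=c_\gamma\nabla_\gamma u$, where $c_\gamma$ is the logarithmic mean of $A_\gamma$ and $\tilde A_\gamma$. The inequalities $1/(1+t)\le(1-\mathrm e^{-t})/t\le1$ for $t>0$ give

$$\frac{\max(A_\gamma,\tilde A_\gamma)}{1+|\nabla_\gamma u|}\le c_\gamma\le\max(A_\gamma,\tilde A_\gamma).\tag{13}$$

Define
$$\mathcal E_k=\sum_{\deg\gamma^+=k}c_\gamma(\nabla_\gamma u)^2,\qquad\Phi_k=\sum_{\gamma\in\mathcal C_k}D_\gamma,\qquad I_k=\sum_{\gamma\in\mathcal C_k}D_\gamma u_{\gamma^-}.$$
Comparing $\mathcal C_k$ with $\mathcal C_{k-1}$ gives

$$I_k-I_{k-1}=\mathcal E_k+\sum_{\deg n=k}u_n\operatorname{div}D(n),\qquad I_{-1}=0.\tag{14}$$

For $k\ge K$, let $\bar u_k$ be the mean of $u$ over the vertices of degree $k$, and put
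$$J_k=I_k-\Phi_k\bar u_k=\sum_{\gamma\in\mathcal C_k}D_\gamma(u_{\gamma^-}-\bar u_k).$$

**Lemma 7.** *Assume (5) with $L_0$ sufficiently large, and let $0\le\phi\le1$. Suppose that for every integer $k\in[L/3,2L]$:*

1. *$\operatorname{div}\tilde A$ is constant on the vertices of degree $k$;*
2. *$|F_k(\tilde H)-\epsilon\nu(k)|\le\phi$;*
3. *$\tilde A_\gamma\ge L^{-1/15}$ for all $\gamma\in\mathcal C_k$.*

*Then $|J_L|\le L^2\phi^2+L^{-10}$. Moreover, $|u_n-u_{n'}|\le L^{1/2}\phi+L^{-10}$ whenever $\deg n=L$ and $\deg n'=L+1$.*

*Proof.* On the edges of these cuts, $A_\gamma$ and $\tilde A_\gamma$ are $O(L^{1+\beta})$, by (12) and hypothesis 2. By Lemma 6 and hypothesis 3, $|\nabla_\gamma u|\le C\log L$. So (13) gives
$$L^{-1/10}\le c_\gamma\le L^{11/10}.$$

Let $|k-L|\le L/2+1$, and put $\mathcal E_k^*=\sum_{|i-k|\le2K}\mathcal E_i$. The bounds above give $\mathcal E_k^*\le L^2$. Any two vertices $n,n'$ with degrees in $[k-K,k+K]$ are joined to a common vertex of degree $k+2K$ by directed paths of length at most $3K$. Also, $D_\gamma^2\le L^{11/10}\mathcal E_k^*$ for $\gamma\in\mathcal C_k$. It follows that

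$$|u_n-u_{n'}|^2\le CL^{1/10}\mathcal E_k^*,\qquad|J_k|\le CL^{3/5}\mathcal E_k^*.\tag{15}$$

By hypothesis 1, the last sum in (14) equals $(\Phi_k-\Phi_{k-1})\bar u_k$. Hence

$$\mathcal E_k=J_k-J_{k-1}+\Phi_{k-1}(\bar u_k-\bar u_{k-1}),\qquad|\Phi_{k-1}|\le\phi.\tag{16}$$

Put $\omega_k=\exp(-|k-L|L^{-2/3})$ and $U=\sum\omega_k\mathcal E_k^*$. Here and below, sums run over $|k-L|\le L/2$. We have $\sum\omega_k\le CL^{2/3}$ and $|\omega_{k+1}-\omega_k|\le2L^{-2/3}\omega_k$. Let $\varrho$ denote any quantity of size $O(L^C\exp(-L^{1/3}/2))$. Terms from the ends of the summation range have this size. In particular, $U\le C\sum\omega_k\mathcal E_k+\varrho$.

Multiply (16) by $\omega_k$ and sum. Use summation by parts for $J_k-J_{k-1}$, and the Cauchy–Schwarz inequality for the last term. With (15), this gives
$$U\le CL^{3/5-2/3}\,U+C\phi\,L^{1/20+1/3}\,U^{1/2}+\varrho.$$
Since $3/5<2/3$, the first term on the right can be absorbed. Therefore
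$$\mathcal E_L^*\le U\le CL^{23/30}\phi^2+\varrho.$$
Both conclusions now follow from (15) with $k=L$. ∎

### 5.4. Proof of (b), for every positive solution

We construct an accurate approximate solution $\tilde H$. For $y=(y_i)_{|i|<R}$ let
$$\Psi(y)=\log\Big(g\sum_j\alpha_j\sum_{i=0}^{r_j-1}\exp(y_{-i}+y_{-i+1}+\dots+y_{-i+r_j-1})\Big).$$
This function is invariant under $y_i\mapsto y_{-i}$. It is the logarithm of a positive combination of exponentials of linear forms, so all its derivatives of positive order are bounded.

The function $\psi(s)=\Psi(s,\dots,s)$ satisfies $1\le\psi'\le R$. Its inverse is $\lambda(t)=\log\xi(\mathrm e^t)$, whose derivatives of positive order are therefore bounded too.

Let $\lambda_1$ be a smooth function that is bounded together with all its derivatives. For $t\in\mathbb R$ and $|\eta|\le1/(2R)$ define
$$Y_i(t,\eta)=\lambda\big(t+\log(1+i\eta)\big)+\frac{\eta^2}{(1+i\eta)^2}\,\lambda_1\big(t+\log(1+i\eta)\big),$$
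where $i$ is an integer with $|i|<R$. Put $\Theta(t,\eta)=\Psi(Y(t,\eta))-t$.

The function $\Theta$ has bounded derivatives and vanishes at $\eta=0$. It is even in $\eta$, because $Y_i(t,-\eta)=Y_{-i}(t,\eta)$. Its Taylor coefficient of $\eta^2$ is $b(t)+\psi'(\lambda(t))\lambda_1(t)$, where $b$ is the coefficient obtained for $\lambda_1=0$. Since $b$ and all its derivatives are bounded, we may choose $\lambda_1=-b\lambda'$. Then $\Theta=O(\eta^4)$, uniformly in $t$.

Put $t_k=\log(\epsilon\nu(k))$ and $\eta_k=g/\nu(k)$. Let $\tilde H$ depend only on the degree, with $\log\tilde H$ increasing by
$$\lambda(t_k)+\eta_k^2\lambda_1(t_k)$$
from degree $k$ to degree $k+1$. We check the hypotheses of Lemma 7.

1. This is clear, since $S$ contains all elements of large degree.
2. For $k\ge2K$ and $|i|<R$ we have $\nu(k+i)=\nu(k)+gi$. Hence $\log F_k(\tilde H)=t_k+\Theta(t_k,\eta_k)$, and we may take $\phi=CL^{\beta-3}$.
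3. We have $\xi(x)\ge\min(1,x/C)$. On the relevant range, $\epsilon\nu(k)\ge L^{-\beta}/C$. Thus $\tilde A_\gamma\ge L^{-\beta R}/C\ge L^{-1/15}$.

Lemma 7 gives $|u_{n'}-u_n|=O(L^{\beta-5/2})=O(L^{-2})$. Since $\eta_L^2\lambda_1(t_L)=O(L^{-2})$, part (b) follows.

### 5.5. Uniqueness

Fix $\epsilon>0$, and let $H$ and $\tilde H$ be two positive solutions. Condition (5) holds for all large $L$. By Section 5.4, $\tilde A_\gamma\to\infty$ as $\deg\gamma^-\to\infty$. So Lemma 7 applies with $\phi=0$, and $J_L\to0$.

Here $\operatorname{div}D=0$ and $\Phi_k=0$ for all $k$, so (14) gives $J_L=\sum_{k\le L}\mathcal E_k$. All terms are nonnegative, so they all vanish. Thus $\nabla_\gamma u=0$ on every edge. By connectedness, $H/\tilde H$ is constant. ∎

## 6. Proof of Corollary 4

By rotation invariance $Z_N$ is even in $t$, and the case $t=0$ is trivial. So let $t>0$. The eigenvalue density of $G$ is proportional to $\prod_{j<k}|z_j-z_k|^2\exp(-N\sum|z_j|^2)$ [G]. Andréief's identity, a rescaling of $z$, and (11) give
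$$Z_N(t)=\prod_{n=0}^{N-1}\frac{H_n}{\pi\,n!\,N^{-n-1}}>0,\qquad H_n=C_d\,\kappa^{n+1}h_n(N\kappa),\quad\kappa=(Nt)^{-2/d}.$$
By Theorem 2, $H$ solves (2) with $(e_1,e_2)=(1,d-1)$, $(\alpha_1,\alpha_2)=(1,t^2)$ and $\epsilon=1/N$. Write
$$\log Z_N(t)=N\log\frac{NH_0}\pi+\sum_{n=0}^{N-2}(N-1-n)\log\frac{H_{n+1}/H_n}{(n+1)/N}.$$

Since $d\ge3$, dominated convergence gives
$$NH_0=\int_{\mathbb C}\exp\Big(-|z|^2+\frac{\mathrm it}dN^{1-d/2}(z^d+\bar z^d)\Big)dx\,dy\longrightarrow\pi .$$
For $n<N^{1/(1+\beta)}$, the logarithms in the sum are $O(\log N)$ by Lemma 6, so these terms contribute $o(N^2)$. For the remaining $n$, Theorem 3(b) shows that the logarithm equals $\log(\xi(x)/x)+O(n^{-2})$, with $x=(n+1)/N$. The function $\log(\xi(x)/x)$ extends continuously to $[0,1]$. After division by $N^2$, the sum therefore converges to the stated integral. ∎
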